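# Joint embedding for tree automata is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter showed that the joint embedding property is decidable for regular tree languages under topological containment, with a non-elementary bound. We prove that the problem is PSPACE-complete and solvable in single-exponential time, even for nondeterministic automata. For classes given by forbidden trees, it is coNP-hard and lies in $\Pi_2^p$. We also give a decision procedure for all hereditary 2-well-quasi-ordered graph classes. Finally, we prove Carter's conjecture that joint embedding is decidable among $F$-free graph classes exactly when $F$ is an induced subgraph of $P_4$.

## 1. Introduction

A subset $X$ of a partial order has the *joint embedding property* (JEP), or is *directed*, if every two members of $X$ have an upper bound in $X$. The empty set is directed. Two members with no such upper bound form a *bad pair*. We write $\mathrm{Forb}(S)$ for the set of objects above no member of $S$.

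As in [4], trees are finite, rooted, unordered and binary, with labels from a finite set $\Sigma$. Thus a tree is a leaf $a$ or has the form $a(t_1,t_2)=a(t_2,t_1)$, where $a\in\Sigma$. Topological containment $\preceq$ is described as follows.

- A leaf $a$ embeds in $t$ if and only if the label $a$ occurs in $t$.
- A tree $s=a(s_1,s_2)$ embeds in $t$ if and only if $t=b(t_1,t_2)$ and either $s\preceq t_i$ for some $i$, or $a=b$ and, after renumbering, $s_1\preceq t_1$ and $s_2\preceq t_2$. In the latter case the embedding is *root to root*.

Graphs are ordered by the induced subgraph relation.

### Previous results

Carter [4, Theorem 1.3] showed that JEP is decidable for regular tree languages, and hence for $\mathrm{Forb}(S)$ with $S$ a finite set of trees. His bound is a tower of exponentials whose height grows with the automaton. For ordered ranked trees, Goubault-Larrecq and Schmitz [10] had described the directed downward-closed sets effectively. I know of no earlier completeness result or elementary upper bound for JEP on trees.

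For words, the problem is in polynomial time. This is due to Atminas and Lozin [2] for forbidden subwords, and to Ganardi, Sağlam and Zetzsche [9] for nondeterministic automata.

For graph classes given by finitely many forbidden induced subgraphs, JEP is undecidable, by Braunfeld [3].

### New results

**Theorem 1.**

**(a)** Deciding whether the language of a tree automaton has JEP is PSPACE-complete. The upper bound holds for nondeterministic automata with arbitrary label sets. The lower bound holds for deterministic automata with three labels.

**(b)** Deciding whether $\mathrm{Forb}(S)$ has JEP, given a label set and a finite set $S$ of trees, is coNP-hard and belongs to $\Pi_2^p$.

Both problems can be solved in time $2^{O(n)}$ times a polynomial in the input length. Here $n$ is the number of states in (a), and the total number of nodes of $S$ in (b).

Part (a) determines the complexity of Carter's main theorem. The exact complexity in (b) remains open.

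A graph class is *2-wqo* if its graphs with vertices coloured by two colours are well-quasi-ordered by colour-preserving induced embeddings. Cographs, that is, $P_4$-free graphs, are 2-wqo [1, 7].

**Theorem 2.** There is one algorithm which, given a finite set $S$ of graphs such that $\mathrm{Forb}(S)$ is 2-wqo, decides whether $\mathrm{Forb}(S)$ has JEP.

**Theorem 3** (Conjecture 4.1 of [4]). Fix a graph $F$. The problem of deciding JEP for $\mathrm{Forb}(S)$, given a finite set $S$ of graphs with $F\in S$, is decidable if and only if $F$ is an induced subgraph of $P_4$.

Corollaries 1.5 and 1.7 of [4] state decidability for cographs and for bounded clique-width. Together with [8], the latter would give decidability for 2-wqo classes. However, their derivations test JEP on the language of all encoding trees, and this is not equivalent to JEP for the graphs.

For example, the class of induced subgraphs of the disjoint union $K_2+2K_1$ has a greatest member, so it has JEP. Yet its encodings $(K_2+K_1)+K_1$ and $K_2+(K_1+K_1)$ have no common extension encoding a graph on at most four vertices.

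We therefore use neither corollary. Theorem 2 supplies a proof of the statement for cographs. We do not settle the statement for all classes of bounded clique-width.

## 2. A recursion for directedness

We reduce directedness of a set of trees to one test and at most two simpler instances. The two recursive cases correspond to the two forms of tree ideals in [10]. The idea of selecting a candidate of maximum weight and then verifying it is used for words in [9].

### Types

A *typing of width $n$* consists of a map $h$ from trees to subsets of an $n$-element set, and an operation $\delta(a,p,p')$, such that:

- $s\preceq t$ implies $h(s)\subseteq h(t)$;
- $h(a(s,t))=\delta(a,h(s),h(t))$;
- $\delta$ is symmetric and inclusion-monotone in $p,p'$.

A *type* is a set of the form $h(t)$. Fix a typing for the rest of this section.

### Loops

A *step* is a pair $e=(a,x)$ of a label and a tree. It acts on trees by $e[t]=a(t,x)$.

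For a type $p$, this step is a *$p$-loop* if $\delta(a,p,h(x))=p$. If $(a,x)$ is a $p$-loop and $h(x')\subseteq h(x)$, then $(a,x')$ is also a $p$-loop.

A *$p$-context* is a composition $C$ of zero or more $p$-loops. We always have $t\preceq C[t]$, and
$$h(t)\subseteq p\quad\Longrightarrow\quad h(C[t])\subseteq p. \tag{1}$$

We use three further terms.

- A type $\rho$ is *$p$-small* if $\delta(a,p,\rho)=p$ for some label $a$.
- A tree $t$ is *$p$-absorbable* if $h(t)$ is $p$-small, or if $t$ is a leaf carrying the label of a $p$-loop. In both cases there is a $p$-loop $e$ such that $t\preceq e[y]$ for all trees $y$.
- A tree is *$p$-reduced* if it is neither $p$-absorbable nor of the form $e[t]$ with $e$ a $p$-loop.

**Lemma 4.** Every tree $t$ can be written as $C[r]$, where $C$ is a $p$-context and $r$ is $p$-reduced or $p$-absorbable. If $s\preceq t$ and $s$ is $p$-reduced, then $s\preceq r$ and $r$ is $p$-reduced.

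*Proof.* To obtain the decomposition, remove $p$-loops from the top of $t$ for as long as possible.

Suppose $s$ is $p$-reduced and $s\preceq a(t',x)$, where $(a,x)$ is a $p$-loop. Since $s$ is not absorbable, it does not embed in $x$ and is not the leaf $a$. It does not embed root to root either, since then $s=a(s_1,s_2)$ with $s_2\preceq x$, and $(a,s_2)$ would be a $p$-loop. Hence $s\preceq t'$.

By induction, $s\preceq r$. Every tree that embeds in an absorbable tree is absorbable, so $r$ is reduced. ∎

### Regions

A set $U$ of types is *convex* if it contains every type lying between two of its members. Let $q$ be a type or a dummy symbol $*$. By convention there are no $*$-loops and no $*$-small types, so every tree is $*$-reduced.

A *region* is a set
$$X(U,q)=\{t: h(t)\in U\text{ and }t\text{ is }q\text{-reduced}\},$$
where $U$ is convex and contains no $q$-small type. Thus
$$a(t_1,t_2)\in X(U,q)\iff h(a(t_1,t_2))\in U\text{ and neither }(a,t_1)\text{ nor }(a,t_2)\text{ is a }q\text{-loop}. \tag{2}$$

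The *profile* of a leaf is its label. The profile of $a(t_1,t_2)$ is $a$ together with the unordered pair $h(t_1),h(t_2)$. Membership in a region depends only on the profile.

Let $u=a(u_1,u_2)$ and $p_i=h(u_i)$. The *weight* of $u$ is
$$\bigl(|h(u)|,\ \max(|p_1|,|p_2|),\ \min(|p_1|,|p_2|)\bigr),$$
and weights are compared lexicographically. We say that $u$ *dominates* $t$ if one of the following holds:

- **(D1)** $h(t)\subseteq p_1$ or $h(t)\subseteq p_2$;
- **(D2)** $t$ is the leaf $a$;
- **(D3)** $t=a(t_1,t_2)$ with $h(t_1)\subseteq p_1$ and $h(t_2)\subseteq p_2$.

Domination depends only on the two profiles. It follows from $t\preceq u$, and it implies $h(t)\subseteq h(u)$.

**Proposition 5.** Let $X=X(U,q)$ be a region, and let $u=a(u_1,u_2)$ have maximum weight among its non-leaf members. Put $p=h(u)$ and $p_i=h(u_i)$.

**(i)** If $X$ is directed, then $u$ dominates every member of $X$.

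For (ii) and (iii), assume that $u$ dominates every member of $X$.

**(ii)** Suppose $p\in\{p_1,p_2\}$. Let $U'$ consist of the types $h(t)\subseteq p$ that are not $p$-small and satisfy $h(C[t])\in U$ for some $p$-context $C$. Then $X'=X(U',p)$ is a region, and $X$ is directed if and only if $X'$ is.

**(iii)** Suppose $p\notin\{p_1,p_2\}$. For $i=1,2$, let $U_i$ consist of the types $h(y)\subseteq p_i$ such that $a(y,u_{3-i})$ belongs to $X$ and has type different from $p_{3-i}$. Then $X_i=X(U_i,*)$ is a region, and $X$ is directed if and only if both $X_1$ and $X_2$ are.

*Proof of (i).* Let $t\in X$, and choose $z\in X$ above $t$ and $u$. Maximality of the weight gives $h(z)=p$. If $p\in\{p_1,p_2\}$, then $t$ satisfies (D1).

Otherwise, maximality shows that neither child of $z$ has type $p$. So $u$ embeds in $z$ root to root. By maximality again, $z$ has the same profile as $u$. Since $z$ dominates $t$, so does $u$.

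*Proof of (ii).* By (1), monotonicity and convexity of $U$, the set $U'$ is upward closed among the types contained in $p$. Hence it is convex, and $X'$ is a region.

Say $p_1=p$. The step $f=(a,u_2)$ is a $p$-loop, and by (2) it is not a $q$-loop. We claim that
$$h(t)\in U\text{ and }h(t)\subseteq p\quad\Longrightarrow\quad f[t]\in X. \tag{3}$$
Indeed, $h(f[t])$ lies between $h(t)$ and $p$, so it belongs to $U$. Also $(a,t)$ is not a $q$-loop, because $U$ contains no $q$-small type. Now (2) applies.

Suppose $X$ is directed, and let $r_1,r_2\in X'$. Choose $p$-contexts $C_i$ with $h(C_i[r_i])\in U$. By (1) and (3), both trees $f[C_i[r_i]]$ belong to $X$, so they have an upper bound $z\in X$.

Write $z=C[r]$ as in Lemma 4. Then $r$ is $p$-reduced and lies above $r_1$ and $r_2$. Since $h(r)\subseteq h(z)\subseteq p$ and $h(z)\in U$, we have $r\in X'$.

Conversely, suppose $X'$ is directed, and let $t_1,t_2\in X$. Write $t_i=C_i[r_i]$ as in Lemma 4.

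- If both $r_i$ are reduced, they belong to $X'$. Choose an upper bound $r\in X'$ and put $z=C_1[C_2[r]]$.
- Otherwise, say $r_1$ is absorbable. Choose a $p$-loop $e$ with $r_1\preceq e[t_2]$ and put $z=C_1[e[t_2]]$.

In both cases $t_1,t_2\preceq z$ and $h(t_1)\subseteq h(z)\subseteq p$. Thus $h(z)\in U$. By (3), $f[z]$ is an upper bound in $X$.

*Proof of (iii).* We have $p_i\in U_i$. By (2), monotonicity and convexity of $U$, the set $U_i$ is upward closed among the types contained in $p_i$. Hence $X_i$ is a region.

Suppose $X$ is directed. Being countable, it has a cofinal chain
$$u=z^0\preceq z^1\preceq\cdots.$$
Each $z^k$ is a non-leaf of type $p$, so it satisfies (D3). Its children therefore have types strictly smaller than $p$, and the embeddings along the chain are root to root.

Number the children so that $z^k=a(z^k_1,z^k_2)$, $z_i^0=u_i$ and $z_i^k\preceq z_i^{k+1}$. Then $p_i\subseteq h(z_i^k)$, and comparing cardinalities with (D3) gives equality. In particular $z_i^k\in X_i$.

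Let $I_i$ be the downward closure of $\{z_i^k:k\ge0\}$. We show that $X_1\subseteq I_1$. Let $y\in X_1$. For each $k$, the tree $a(y,z_2^k)$ belongs to $X$, so it embeds in some $z^m$. Its type strictly contains $p_2$, so it does not embed in $z_2^m$. Therefore
$$y\preceq z_1^m,\qquad\text{or}\qquad y\preceq z_2^m\ \text{ and }\ z_2^k\preceq z_1^m.$$
If the first alternative holds for some $k$, then $y\in I_1$. If the second holds for every $k$, then $y\in I_2\subseteq I_1$.

Thus $X_1$ has a cofinal chain and is directed. The same argument applies to $X_2$.

Conversely, suppose $X_1$ and $X_2$ are directed. Put
$$Y=\{a(y_1,y_2):h(y_1)=p_1,\ h(y_2)=p_2\}\subseteq X.$$
Any finitely many members of $X_i$ have an upper bound of type $p_i$, namely an upper bound in $X_i$ of them and $u_i$. It follows that $Y$ is directed. It also follows that its downward closure ${\downarrow}Y$ contains $X_1$, $X_2$, and every $a(y_1,y_2)$ with $y_i\in X_i$. It remains to show that each $t\in X$ belongs to ${\downarrow}Y$.

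Suppose (D1) holds, say $h(t)\subseteq p_1$. The type of $a(t,u_2)$ lies between $h(t)$ and $p$, and $h(t)$ is not $q$-small. So $a(t,u_2)\in X$ by (2). Either $t\in X_1$, or $a(t,u_2)$ has type $p_2$ and belongs to $X_2$. In both cases $t\in{\downarrow}Y$.

If (D2) holds, then $t\preceq u\in Y$.

Finally, suppose $t=a(t_1,t_2)$ satisfies (D3) but not (D1). The type of $a(t_1,u_2)$ lies between $h(t)$ and $p$. Hence it belongs to $U$ and differs from $p_2$. Neither $(a,t_1)$ nor $(a,u_2)$ is a $q$-loop, since $t,u\in X$. So $t_1\in X_1$. Similarly $t_2\in X_2$, and $t\in{\downarrow}Y$. ∎

### The algorithm

Given a region $X$, proceed as follows.

1. If $X$ contains only leaves, accept exactly when $|X|\le1$.
2. Otherwise, find the profile of a non-leaf $u\in X$ of maximum weight. Reject if $u$ fails to dominate some member of $X$.
3. Recurse on $X'$, or on both $X_1$ and $X_2$, according to Proposition 5. Accept if all recursive calls accept.

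In case (iii), every type in the new regions is a proper subset of $p$. In case (ii), every type in $X'$ is contained in $p$. Moreover, no member of $X'$ has a child of type $p$, since it would then not be $p$-reduced. So case (ii) cannot occur twice in succession with the same $p$.

Hence $|p|$ drops at least once in every two steps, and **the recursion has depth at most $2n+2$.** Correctness follows from Proposition 5.

## 3. The upper bounds in Theorem 1

### Typing an automaton

A nondeterministic automaton has transitions $a\to\sigma$ and $a(\sigma_1,\sigma_2)\to\sigma$. We close the latter under exchanging $\sigma_1$ and $\sigma_2$. Let $L_\sigma$ be the set of trees with a run ending in state $\sigma$. Remove, in polynomial time, all states with $L_\sigma=\varnothing$.

Say that $\tau$ is *below* $\sigma$ if it can be reached from $\sigma$ by zero or more moves from the target of a transition to one of its arguments. Define
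$$h(t)=\{\sigma:t\notin{\downarrow}L_\sigma\}.$$
This map is monotone. Considering the image of the root under an embedding gives two rules.

- A state $\sigma$ belongs to $h(a)$ exactly when no transition labelled $a$ has its target below $\sigma$.
- We may take $\delta(a,p,p')$ to be the set of $\sigma$ such that every transition $a(\sigma_1,\sigma_2)\to\tau$ with $\tau$ below $\sigma$ has $\sigma_1\in p$ or $\sigma_2\in p'$.

This is a typing of width at most $n$, and both rules can be evaluated in polynomial time.

The accepted language $L$ is directed if and only if ${\downarrow}L$ is. Moreover ${\downarrow}L=X(U,*)$, where $U$ consists of the types omitting at least one accepting state. This set is downward closed, hence convex.

Whether a given set is a type can be decided in PSPACE. Indeed, in a smallest tree of a given type, no node has the same type as one of its children. Such a tree has height at most $n$. Its existence can be tested by a recursion of depth $n$ that enumerates a root label and two child types.

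### Typing a forbidden set

Let $\mathcal F$ be the set of subtrees of members of $S$, where a subtree consists of a node and all its descendants. Then $|\mathcal F|\le n$. Put
$$h(t)=\{s\in\mathcal F:s\preceq t\},$$
$$\delta(a,p,p')=p\cup p'\cup\Bigl(\mathcal F\cap\bigl(\{a\}\cup\{a(s,s'):s\in p,\ s'\in p'\}\bigr)\Bigr).$$
This is a typing. We have $\mathrm{Forb}(S)=X(U,*)$, where $U$ consists of the types disjoint from $S$.

Here, being a type is an NP property. Take a smallest tree $t$ of type $p$. Fix an embedding of each member of $p$ into $t$, and mark the at most $n^2$ image nodes.

Suppose an unmarked internal node had a child subtree with no marks. Replacing that node's subtree by its other child subtree would give a smaller tree of type $p$. So each unmarked internal node has marks in both child subtrees, and there are at most $n^2$ such nodes. Thus $t$ has $O(n^2)$ nodes and serves as a certificate.

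### Implementing the recursion

Represent a region by the list of profiles and branch choices that led to it. This list has polynomial length.

To certify that a type belongs to the current set $U$, unfold the definitions in Proposition 5. Each level reduces the question to the membership of one type at the preceding level. Case (iii) needs no additional information. Case (ii) needs a $p$-context. After deleting steps that do not change the type, this context has at most $n$ steps. Each step can be specified by its label and the type of its tree.

So the certificate has polynomial length. It can be checked in polynomial time, apart from checking that the listed sets are types.

Consider queries of the following form: does the current region contain a tree whose profile passes a given polynomial-time test? By the preceding discussion, these queries are in PSPACE for automata and in NP for forbidden sets. Steps 1 and 2 need polynomially many such queries, since we can first find the maximum weight and then find a profile bit by bit.

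For automata, depth-first evaluation of the recursion therefore uses polynomial space.

For forbidden sets, failure of JEP can be verified by guessing one branch of the recursion and following it with an NP oracle. Hence JEP belongs to $\mathrm{coNP}^{\mathrm{NP}}=\Pi_2^p$.

For the time bound, compute all types by closing the leaf types under $\delta$, and store each set $U$ as a table. There are $2^{O(n)}$ recursive calls, each taking time $2^{O(n)}$ times a polynomial in the input length. This proves all the upper bounds. ∎

## 4. The lower bounds in Theorem 1

### PSPACE-hardness for deterministic automata

We use the standard representation of strategies for quantified Boolean formulas by trees. Let
$$\Phi=Q_1z_1\cdots Q_mz_m\,(c_1\wedge\cdots\wedge c_k),$$
where $m\ge1$ and the $c_j$ are clauses. We may assume that some assignment falsifies some clause. The labels are $0$, $1$ and $\#$.

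A *strategy tree* is a complete binary tree of depth $m$, labelled by $0$ and $1$, with root label $0$. Siblings at depth $i$ must have different labels if $Q_i=\forall$, and equal labels if $Q_i=\exists$. Each branch gives an assignment. The formula $\Phi$ is true exactly when some strategy tree is *winning*, meaning that all its branches satisfy all clauses.

Put $g_0(b)=b$ and $g_{j+1}(b)=\#(g_j(b),\#)$. A *marked tree* is obtained from a strategy tree by choosing a branch that falsifies a clause $c_j$ and replacing its leaf $b$ by $g_j(b)$.

Let $M$ be the closure of the set of marked trees under $(s,t)\mapsto\#(s,t)$. This set is nonempty and directed. Let $L$ consist of $M$ and all strategy trees.

If $\Phi$ is false, every strategy tree embeds in a marked tree, so $L$ is directed.

If $\Phi$ is true, take a winning tree $s$ and any $t\in M$. An upper bound in $L$ contains the label $\#$, so it belongs to $M$. Since $s$ has no label $\#$, it embeds in a marked tree, and then in the underlying strategy tree $s'$. The trees $s,s'$ have equal size, so $s=s'$. But $s'$ is not winning. Hence $L$ is not directed.

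It remains to recognise $L$ by a deterministic automaton of polynomial size. Its states are the triples $(i,b,j)$ with $0\le i\le m$, $b\in\{0,1\}$ and $0\le j\le k$, together with $\lambda$, $\mu$ and a rejecting sink. A triple records a depth, a label and the marked clause, with $j=0$ meaning no mark. Up to exchanging children, the transitions are:

- A leaf $b\in\{0,1\}$ goes to $(m,b,0)$, and a leaf $\#$ goes to $\lambda$.
- $\#((m,b,j),\lambda)\to(m,b,j+1)$ for $j<k$.
- $b((i,b_1,j_1),(i,b_2,j_2))\to(i-1,b,j_1+j_2)$ for $b\in\{0,1\}$ and $i\ge1$. This requires that $b_1,b_2$ obey the sibling rule for $Q_i$ and that $j_1j_2=0$. It also requires that, whenever $j_l\ne0$, setting $z_i=b_l$ makes no literal of $c_{j_l}$ true.
- $\#(\sigma,\sigma')\to\mu$ for $\sigma,\sigma'\in\{\mu\}\cup\{(0,0,j):j\ge1\}$.

All other transitions go to the sink. The accepting states are $\mu$ and all $(0,0,j)$. This automaton recognises $L$. Since PSPACE is closed under complement, Theorem 1(a) follows. ∎

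### coNP-hardness for forbidden sets

Let $\psi=c_1\wedge\cdots\wedge c_k$ be a CNF formula, and add a variable $z_0$ that occurs in no clause. The labels are all literals and the symbols $c_1,\dots,c_k$.

Call a tree *plain* if all its labels are literals and no two are complementary. Let $B_j$ consist of all clause symbols and the literals of $c_j$. Let $D$ be the set of trees satisfying two conditions:

1. Every subtree whose root has a literal label is plain.
2. At every internal node labelled $c_j$, at least one child subtree has no label in $B_j$.

The set $D$ is downward closed. A violation of the first condition involves a node and at most two of its descendants, and is witnessed by an embedded tree with at most five nodes. A violation of the second is witnessed by one with three nodes. So $D=\mathrm{Forb}(S)$, where $S$ consists of the trees outside $D$ with at most five nodes. This set is computable in polynomial time.

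Suppose $\psi$ is unsatisfiable. Call a step $(c_j,x)$ *safe* if $x$ is plain and avoids $B_j$. Safe steps preserve $D$. We claim that for each $t\in D$ there is a composition $C_t$ of safe steps such that $t\preceq C_t[y]$ for all $y$.

- If $t$ is plain, its labels miss some clause $c_j$ entirely, by unsatisfiability. Use the step $(c_j,t)$.
- If $t$ is the leaf $c_j$, use $(c_j,z_0)$.
- Otherwise $t=e[t']$ with $e$ safe and $t'\in D$, and induction applies.

For $s,t\in D$, the tree $C_t[s]$ is now an upper bound in $D$. So $D$ is directed.

Suppose $\psi$ is satisfiable. Take two satisfying assignments that differ at $z_0$, and plain trees $s,t$ whose label sets are exactly their respective true literals. Suppose they have an upper bound in $D$, and let $z$ be a smallest one.

The tree $z$ is neither plain nor a leaf. So $z=c_j(z',x)$ with $x$ avoiding $B_j$. Each of $s,t$ contains a literal of $c_j$ and no clause symbol, so both embed in $z'$. This contradicts minimality.

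Thus $D$ has JEP exactly when $\psi$ is unsatisfiable, which completes Theorem 1(b). ∎

## 5. Hereditary 2-wqo graph classes

We allow the graph with no vertices, and assume that it is never forbidden.

A *$k$-join* of graphs $G,H$ is a graph on a vertex set $A\cup B$ such that:

- $A$ and $B$ induce copies of $G$ and $H$, and $|A\cap B|\le k$;
- each of $A\setminus B$ and $B\setminus A$ can be partitioned into at most $k$ parts, so that between any part of the first and any part of the second there are either all edges or none.

The main step towards Theorem 2 is that joint embeddings can be chosen with bounded complexity.

**Proposition 6.** Let $\mathcal C$ be a hereditary 2-wqo class with JEP. There is $k$ such that every two members of $\mathcal C$ have a $k$-join in $\mathcal C$.

*Proof.* We may assume that $\mathcal C$ contains a graph with a vertex. The union of a cofinal chain in $\mathcal C$ is a countable graph $M$ whose finite induced subgraphs are exactly the members of $\mathcal C$. Call $W\subseteq V(M)$ *full* if every member of $\mathcal C$ embeds in $M[W]$.

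*Claim. There is $d$ such that, in every finite colouring of $V(M)$, some union of at most $d$ colour classes is full.*

Suppose not. We construct full sets $W_0\supseteq W_1\supseteq\cdots$ and finite partitions $P_n$ of $W_n$ such that:

- $|P_n|>n$;
- $W_n\setminus A$ is not full for any $A\in P_n$;
- every part of $P_{n+1}$ is contained in a part of $P_n$.

Start with $W_0=V(M)$ and $P_0=\{W_0\}$. Given $P_n$, take a finite colouring in which no union of at most $n+1$ colour classes is full. Refine $P_n$ by this colouring. Let $P_{n+1}$ be a minimal subfamily of the refinement with full union, and let $W_{n+1}$ be that union.

The parts, arranged in levels, form a finitely branching tree under containment. Every part has a child, by the second property. The level sizes are unbounded, so infinitely many nodes have at least two children. Starting at the root, always move to a child with infinitely many such descendants. This gives a branch $A_0\supseteq A_1\supseteq\cdots$ on which infinitely many nodes have at least two children.

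Let $\mathcal F_n$ be the set of pairs $(G,U)$, with $G\in\mathcal C$ and $U\subseteq V(G)$, such that some embedding of $G$ in $M[W_n]$ maps $U$ into $A_n$. View these pairs as 2-coloured graphs. Each $\mathcal F_n$ is downward closed, and $\mathcal F_{n+1}\subseteq\mathcal F_n$.

Suppose $A_n$ has a child $B\ne A_{n+1}$. Since $W_{n+1}\setminus B$ is not full, there is $G\in\mathcal C$ all of whose copies in $M[W_{n+1}]$ meet $B$. Choose $U$ of maximum size with $(G,U)\in\mathcal F_{n+1}$; the empty set qualifies because $W_{n+1}$ is full. A witnessing embedding maps some vertex $v\notin U$ into $B$. Then
$$(G,U\cup\{v\})\in\mathcal F_n\setminus\mathcal F_{n+1}.$$

So the sequence $(\mathcal F_n)$ decreases strictly infinitely often. A well-quasi-order has no infinite strictly decreasing sequence of downward-closed sets. This proves the claim.

Now let $G,H\in\mathcal C$, and fix a copy of $H$ in $M$ on a set $B$. Give each vertex of $B$ its own colour. Colour every other vertex by its neighbourhood in $B$.

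By the claim, $G$ has a copy on a set $A$ that uses at most $d$ colours. Then $|A\cap B|\le d$, and the vertices of $A\setminus B$ have at most $d$ different neighbourhoods in $B$. Consequently, the vertices of $B\setminus A$ have at most $2^d$ different neighbourhoods in $A\setminus B$. Hence $M[A\cup B]$ is a $2^d$-join. ∎

We use the following known results. Here CMSO is monadic second-order logic with quantification over vertex sets and with modular counting.

- **(F1)** Every hereditary 2-wqo graph class has bounded clique-width (Duron, Mählmann and Toruńczyk [8, Theorem 1.3]).
- **(F2)** Given $w$ and a CMSO sentence, it is decidable whether the sentence holds in every graph of clique-width at most $w$ [5].
- **(F3)** Rank-width and clique-width satisfy $\mathrm{rw}\le\mathrm{cw}\le2^{\mathrm{rw}+1}-1$ [12]. Deleting a vertex lowers rank-width by at most one. Given $k$, one can compute a CMSO sentence expressing $\mathrm{rw}\le k$ [6, 11].

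*Proof of Theorem 2.* Let $\mathcal C=\mathrm{Forb}(S)$. We first compute a bound on its clique-width.

For $k=0,1,\dots$, use (F2) and (F3) to test whether some $S$-free graph has rank-width greater than $k$ and clique-width at most $2^{k+2}-1$. If $\mathcal C$ contains any graph of rank-width greater than $k$, a minimal one has rank-width $k+1$, so the answer is positive. By (F1), the answer is eventually negative. This yields a bound $w$ on the clique-width of $\mathcal C$.

Next, for each $k$ we can decide the statement

> $J_k$: every two members of $\mathcal C$ have a $k$-join in $\mathcal C$.

A $k$-join of $G$ and $H$ is specified by two tuples of at most $k$ vertices to be identified, $2k$ vertex sets, and a $k\times k$ Boolean matrix. With these parameters, the validity of the specification and the resulting graph are first-order definable in the disjoint union $G+H$.

We can therefore write a CMSO sentence saying: for every partition of the vertices into two sets with no edges between them, if both sets induce $S$-free graphs, then those graphs have an $S$-free $k$-join. Clique-width at most $w$ is preserved by disjoint union. So this sentence holds in all graphs of clique-width at most $w$ exactly when $J_k$ holds, and (F2) applies.

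Finally, run two searches in parallel. The first looks for $k$ satisfying $J_k$. The second looks for a bad pair $G,H$. Badness is decidable, since by heredity it suffices to examine upper bounds with at most $|V(G)|+|V(H)|$ vertices. By Proposition 6, exactly one search succeeds, and this decides JEP. ∎

## 6. The dichotomy

If $F$ is an induced subgraph of $P_4$, every $F$-free graph is a cograph, so Theorem 2 gives decidability.

For the converse, we reduce Braunfeld's undecidable problem [3] both to triangle-free classes and to $\{C_4,C_5\}$-free classes. As in his proof, we encode information by recognisable gadgets.

### The gadget

Take a path of length $8$ with ends $\ell$ and $r$. For each of its edges, add a new path of length $6$ between the ends of that edge. Attach two further 7-cycles at $\ell$ and three at $r$. Call the resulting graph $\Gamma$.

The graph $\Gamma$ is a connected union of induced 7-cycles and has no other cycles. The vertices $\ell$ and $r$ are at distance $8$. They are its unique vertices of degrees $6$ and $8$, respectively.

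A *cell* of a graph is a vertex set $x$ inducing a copy of $\Gamma$. It has a *left port* $\ell_x$ and a *right port* $r_x$. Its other vertices are *inner*.

### The two classes

Fix a finite set $S$ of graphs. Consider the following conditions on a graph $G$.

**(A)** Every induced 7-cycle meeting a cell is contained in that cell. Inner vertices of a cell have no neighbours outside it.

Since $\Gamma$ is a connected union of induced 7-cycles, (A) implies that distinct cells are disjoint.

**(B)** For distinct cells $x,y$, the vertices $r_x,r_y$ are nonadjacent, and $\ell_xr_y$ is an edge exactly when $\ell_yr_x$ is. The graph $G^*$ on the cells, in which $xy$ is an edge when $\ell_xr_y$ is, is $S$-free.

**(C1)** The graph $G$ has no triangle. Every path of length at most $7$ between two ports has even length exactly when the ports are both left or both right.

**(C2)** The graph $G$ has no induced $C_4$ or $C_5$, and $K(G)$ is a clique. Here $K(G)$ consists of all left ports and, for each cell $x$, all neighbours of $r_x$ outside $x$.

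For $i=1,2$, let $\mathcal K_i$ be the class defined by (A), (B) and (C$i$). A cell of an induced subgraph is a cell of the whole graph, so these classes are hereditary. Each violation is witnessed by a number of vertices bounded computably in terms of $S$. Hence we can compute finite sets $S_i$ with $\mathcal K_i=\mathrm{Forb}(S_i)$.

**Lemma 7.** Let $G,H\in\mathcal K_i$. Let $A$ be an $S$-free graph whose vertices are covered by induced copies of $G^*$ and $H^*$. Then some $Z\in\mathcal K_i$ contains $G$ and $H$ as induced subgraphs and satisfies $Z^*\cong A$.

*Proof.* Glue $G$ and $H$ by identifying cells that correspond to the same vertex of $A$. The two graphs agree on the shared vertices. Indeed, left–right edges between cells are determined by $A$, and there are no right–right edges. Left–left edges are all absent for $i=1$ and all present for $i=2$.

For each edge $xy$ of $A$ with $x$ only in $G^*$ and $y$ only in $H^*$, add the edges $\ell_xr_y$ and $\ell_yr_x$. If $i=2$, also add all edges between $K(G)\setminus V(H)$ and $K(H)\setminus V(G)$. Call the result $Z$. It contains $G$ and $H$ as induced subgraphs.

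Call the cells of $G$ and $H$ *old*. Until the last part of the proof, ports and inner vertices refer to old cells.

When $i=2$, put $K=K(G)\cup K(H)$. By (A) and (B), $K$ meets each old cell only in its left port. It follows that $K$ is a clique in $Z$. It contains every neighbour of a right port outside that port's cell. For both values of $i$, inner vertices still have no neighbours outside their cells.

Call a vertex *quiet* if it is not a port and, when $i=2$, is not in $K$. A quiet vertex of $G$ has the same neighbours in $Z$ as in $G$, and likewise for $H$. Therefore:

> $(*)$ A connected set of quiet vertices, together with its neighbours, lies in $G$ or in $H$.

*Short cycles when $i=1$.* Take a path of length at most $7$ between two ports, and cut it at all the ports it visits. By $(*)$, each piece is a path in $G$, a path in $H$, or a new left–right edge. Each piece has the parity required by (C1), so the whole path does too.

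In the same way, every cycle of length at most $7$ through at least two ports is even. A cycle through at most one port lies in $G$ or $H$, by $(*)$. Thus $Z$ has no triangle, and each of its 7-cycles lies in $G$ or $H$.

*Short cycles when $i=2$.* Let $Q$ be an induced cycle of length between $4$ and $7$. If $Q$ contains an inner vertex, it lies in that vertex's cell, because the two ports are at distance $8$ within the cell.

Otherwise $Q$ contains no right port, since the two neighbours of such a port on $Q$ would belong to the clique $K$. Also, $Q$ has at most two vertices in $K$, and if there are two they are consecutive. Its other vertices form a connected set of quiet vertices, so $Q$ lies in $G$ or $H$ by $(*)$.

Thus $Z$ has no induced $C_4$ or $C_5$, and each of its induced 7-cycles lies in $G$ or $H$.

*There are no new cells.* In both cases, condition (A) for $G$ and $H$ now shows that an induced 7-cycle of $Z$ meeting an old cell is contained in it. So a cell of $Z$ that meets an old cell equals it.

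A cell of $Z$ disjoint from all old cells would avoid $V(G)\cap V(H)$. By connectivity, its 7-cycles would all lie in $G$ or all lie in $H$. It would then be old, a contradiction.

Hence the cells of $Z$ are exactly the old cells. Conditions (A), (B) and (C$i$) follow, and $Z^*\cong A$. ∎

**Lemma 8.** For each $i$, the class $\mathcal K_i$ has JEP if and only if $\mathrm{Forb}(S)$ does.

*Proof.* If $\mathrm{Forb}(S)$ has JEP, then so does $\mathcal K_i$, by Lemma 7.

For the converse, note that every $S$-free graph is isomorphic to $G^*$ for some $G\in\mathcal K_i$. To see this, start with the graph with no vertices and add one vertex at a time, applying Lemma 7 with $H=\Gamma$. This is allowed because $\Gamma\in\mathcal K_i$ whenever $K_1$ is $S$-free.

If $Z\in\mathcal K_i$ contains $G$ and $H$, then the $S$-free graph $Z^*$ contains $G^*$ and $H^*$. So JEP for $\mathcal K_i$ implies JEP for $\mathrm{Forb}(S)$. ∎

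*Proof of Theorem 3.* It remains to treat a graph $F$ that is not an induced subgraph of $P_4$.

A graph with neither a triangle nor three independent vertices has at most five vertices. It is $C_5$, $C_4$, $2K_2$, or an induced subgraph of $P_4$. Hence $F$ or its complement contains an induced $K_3$, $C_4$ or $C_5$. Complementing all graphs preserves JEP, so we may assume that $F$ itself does.

Take $i=1$ if $F$ contains $K_3$, and $i=2$ otherwise. Every member of $\mathcal K_i$ is $F$-free, so
$$\mathcal K_i=\mathrm{Forb}(S_i\cup\{F\}).$$
By Lemma 8, the computable map $S\mapsto S_i\cup\{F\}$ reduces the unrestricted JEP problem to the problem in which $F$ is forbidden. The unrestricted problem is undecidable [3]. ∎
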